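\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
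\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Iw}{Iw}

\title[Restriction to compact open subgroups]{Restriction of $p$-adic Banach space representations of $\GL_2(F)$ to compact open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $F/\bQ_p$ be finite. We prove that an absolutely irreducible admissible Banach space representation of $\GL_2(F)$ has length $1$, $2$ or $\infty$ over $\GL_2(\mO_F)$, and we characterize the three cases. If there is an infinitesimal character, the length is infinite exactly when the representation is infinite-dimensional and has locally algebraic vectors up to twist. This extends a theorem of Dotto on very generic unitary representations of $\GL_2(\bQ_p)$ with $p\geq 5$. We deduce it from a dichotomy that holds for $\GL_n(F)$ and many other reductive groups. For $F\neq\bQ_p$ we also describe the invariant subspaces and the intertwining operators for arbitrary open subgroups.
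\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $p$ be a prime number and let $F/\bQ_p$ be an extension of finite degree $d$. Our coefficient field is a finite extension $E/\bQ_p$. This paper is about the way an irreducible admissible $E$-Banach space representation $\Pi$ of $\GL_2(F)$ decomposes over $K=\GL_2(\mO_F)$ and over smaller open subgroups. Write $\delta(\Pi)$ for the canonical (or Gelfand--Kirillov) dimension of $\Pi$, and $G^+\subset\GL_2(F)$ for the subgroup of elements whose determinant has even valuation. Our main result is the following.

\begin{thm}\label{main}
Let $\Pi$ be an absolutely irreducible, admissible $E$-Banach space representation of $G=\GL_2(F)$. Then exactly one of the following holds.
\begin{enumerate}
\item $\Pi|_K$ is irreducible.
\item $\Pi=\Pi_0\oplus\Pi_1$ for two closed $G^+$-stable subspaces, which are irreducible over $K$ and are exchanged by $G$. In particular $\Pi\cong\Ind_{G^+}^G\Pi_0$ and $\Pi\cong\Pi\otimes(\nr_{-1}\circ\det)$.
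\item $\Pi$ has a nonzero closed $K$-stable subspace $\Pi'$ with $\delta(\Pi')<\delta(\Pi)$.
\end{enumerate}
In case (3) the length of $\Pi|_K$ is infinite. If $\Pi$ has an infinitesimal character, or more generally if $\delta(\Pi)\leq d$, then every $\Pi'$ as in (3) has finite dimension over $E$.
\end{thm}

\begin{corollary}\label{localg}
Let $\Pi$ be as in Theorem~\ref{main}, infinite-dimensional and with an infinitesimal character. Then $\Pi|_K$ has infinite length if and only if, after a finite extension of $E$, a twist of $\Pi$ has nonzero locally $\bQ_p$-algebraic vectors. Otherwise $\Pi|_K$ has length at most two.
\end{corollary}

Dotto \cite{Dotto} proved this trichotomy, with a finite-dimensional $\Pi'$, when $F=\bQ_p$, $p\geq5$, and $\Pi$ is unitary and very generic. Under these assumptions he also shows that the reduction of $\Pi$ is supersingular in case (2). His proof rests on the structure of the irreducible mod $p$ representations of $\GL_2(\bQ_p)$. For $F=\bQ_p$ every unitary $\Pi$ as above has an infinitesimal character (by \cite{CDP,Dospinescu}, see also \cite[Remark~1.8]{DPS}). So Theorem~\ref{main} removes the conditions on $p$ and on genericity from his trichotomy, and extends it to non-unitary representations and to every $F$. We do not know whether $\Pi'$ can be chosen finite-dimensional whenever (3) holds and $\delta(\Pi)>d$.

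There are several related finiteness results for representations with an infinitesimal character. For $F=\bQ_p$, Dospinescu, Pa\v{s}k\=unas and Schraen \cite[Corollary~1.9]{DPS} prove finite length over compact open subgroups when there are no finite-dimensional subquotients. For $p>2$ and any $F$, Sorgdrager \cite{Sorgdrager} proves that $\delta(\Pi)\leq d$, Zhao \cite{Zhao} proves that equality holds if $\Pi$ is infinite-dimensional, and Ding \cite{Ding} proves finite length over $\GL_2(F)$. The restriction from $\GL_2(\bQ_p)$ to $\SL_2(\bQ_p)$ is studied by Ban and Strauch \cite{BS}.

The main step towards Theorem~\ref{main} is not special to $\GL_2$. Say that $G$ is \emph{of simple type} if it is the group of $F$-points of a connected reductive group whose adjoint group is $F$-simple and isotropic. Write $G^u$ for the subgroup generated by the unipotent radicals of the parabolic subgroups of $G$. For example, $\GL_n(F)$ is of simple type for $n\geq2$, and then $G^u=\SL_n(F)$.

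\begin{thm}\label{reductive}
Let $G$ be of simple type, and let $\Pi$ be an absolutely irreducible admissible $E$-Banach space representation of $G$ which has finite length over some compact open subgroup. Then $\Pi$ is a finite direct sum of irreducible representations over every compact open subgroup, and exactly one of the following holds.
\begin{enumerate}
\item $\Pi\cong\Ind_P^G\sigma$ for a proper parabolic subgroup $P$ and an absolutely irreducible admissible representation $\sigma$ of its Levi quotient.
\item Every closed subspace of $\Pi$ which is stable under an open subgroup of $G$ is stable under $G^u$.
\end{enumerate}
\end{thm}

When $F\neq\bQ_p$ the method also applies in the presence of locally algebraic vectors. Call a representation of $\GL_2(F)$ \emph{non-principal} if it is infinite-dimensional and does not become a subquotient of the parabolic induction of a character over any finite extension of $E$.

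\begin{thm}\label{open}
Assume $F\neq\bQ_p$, and let $H$ be an open subgroup of $\SL_2(F)$. Let $\Pi_1,\Pi_2$ be absolutely irreducible, admissible, non-principal $E$-Banach space representations of $\GL_2(F)$ with infinitesimal characters.
\begin{enumerate}
\item Every closed $H$-stable subspace of $\Pi_1$ contains a closed $\SL_2(F)$-stable subspace of finite codimension.
\item Every continuous $H$-linear map $\Pi_1\to\Pi_2$ is $\SL_2(F)$-linear.
\item Suppose that the central characters agree, and let $\Iw\subset K$ be an Iwahori subgroup. Then $\Pi_1|_{\Iw}\cong\Pi_2|_{\Iw}$ if and only if $\Pi_1|_K\cong\Pi_2|_K$, if and only if $\Pi_1\cong\Pi_2\otimes(\nr_{\pm1}\circ\det)$.
\end{enumerate}
\end{thm}

The proofs use neither a Langlands correspondence nor a classification of mod $p$ representations. We study instead the algebra $A(\Pi)=\bigcup_H\End_H(\Pi)$, where $H$ runs over the compact open subgroups. In Section~\ref{secmodules} we show that the restriction of an irreducible $\Pi$ to a small $H$ is semisimple up to representations of smaller dimension. In Section~\ref{secalgebra} we show, under the hypotheses of Theorem~\ref{reductive}, that $A(\Pi)$ is either finite-dimensional or contains the locally constant functions on a flag variety $G/P$. In the second case one expects $\Pi$ to be induced, as in Mackey's imprimitivity theorem. The difficulty is that the projectors attached to the open subsets of $G/P$ are not obviously bounded uniformly. We bound them in Section~\ref{secinduction}, using the case of equality in an inequality between multiplicities.

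Appendix~\ref{appendix} contains the dimension bounds needed for the last assertion of Theorem~\ref{main} and for Theorem~\ref{open}. They overlap with \cite{Sorgdrager,Zhao,Timmins}, but we need them for all $p$ and for representations of compact groups.

\subsection{Notation and conventions.}
Let $\mO$, $\varpi$, $k$ be the ring of integers, a uniformizer and the residue field of $E$, and let $v$ be the valuation with $v(p)=1$. The unramified character of $F^\times$ sending uniformizers to $\lambda$ is $\nr_\lambda$. Lie algebras and dimensions of groups are taken over $\bQ_p$. Irreducibility is topological, morphisms are continuous, and $\Ind$ is continuous induction. An infinitesimal character of $\Pi$ is one of its locally $\bQ_p$-analytic vectors.

For a compact $p$-adic Lie group $H$ put $\Lambda_H=\mO[[H]][1/p]$. Duality $\Pi\mapsto\Pi^*$ is an anti-equivalence between admissible Banach space representations of $H$ and finitely generated $\Lambda_H$-modules \cite{ST02}. Modules over Iwasawa algebras are understood to be finitely generated. A \emph{lattice} in a $\Lambda_H$-module $M$ is a finitely generated $\mO[[H]]$-submodule $M^0$ spanning $M$, and we write $\overline M=M^0/\varpi M^0$. If $H$ is uniform \cite{DDMS} we put $H_n=H^{p^n}$, and $\fm_H$ is the maximal ideal of $k[[H]]$. A statement holds for \emph{small} $H$ if it holds for all open subgroups $H$ of some compact open subgroup.

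We use Schur's lemma in the form of \cite[Theorem~1.1]{DS}: the endomorphism algebra of an irreducible admissible representation of a $p$-adic Lie group is finite-dimensional, and it is $E$ in the absolutely irreducible case. In particular, absolutely irreducible representations have central characters. A reductive group is locally the product of its centre and its derived group. So for representations with a central character we pass freely between small open subgroups of the group and of its derived group.

\section{Iwasawa modules.}\label{secmodules}

\subsection{Preliminaries.}
We recall some dimension theory, for which see \cite{Venjakob}, \cite{Bjork} and \cite[Section~3]{DPS}. Let $H$ be uniform with ordered basis $g_1,\dots,g_r$. The $\fm_H$-adic graded ring of $k[[H]]$ is $k[x_1,\dots,x_r]$, where $x_i$ is the symbol of $g_i-1$. For a $k[[H]]$-module $Y$ let $\delta(Y)$ be the Krull dimension of $\gr Y$, with $\delta(0)=-\infty$. Put $\delta(Y)=\delta(Y/\varpi Y)$ if $Y$ is an $\mO[[H]]$-module killed by a power of $p$. Put $\delta(M)=\delta(\overline M)$ for a $\Lambda_H$-module, and $\delta(\Pi)=\delta(\Pi^*)$. These numbers are unchanged by restriction to open subgroups, so they are defined for every compact $H$. The dimension of an extension is the maximum of the dimensions of its terms, and $\delta(M)\leq0$ if and only if $\dim_EM<\infty$. A module is \emph{pure} if all its nonzero submodules have the same dimension.

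The rings $R=\mO[[H]]$ and $R=\Lambda_H$ are Auslander regular. The functors $\sE^i=\Ext^i_R(-,R)$ commute with restriction to open subgroups. The least $i$ for which $\sE^i$ is nonzero is $r-\delta(M)$ for a $\Lambda_H$-module $M$, and $r+1-\delta(Y)$ for a $p$-power torsion $\mO[[H]]$-module $Y$. If $M$ is pure and $j=r-\delta(M)$, then the natural map
\begin{equation}\label{hull}
M\longrightarrow\widetilde M:=\sE^j\sE^j(M)
\end{equation}
is injective, its cokernel has dimension at most $\delta(M)-2$, and $\widetilde M$ is pure. The next lemma is a form of Gabber's maximality principle.

\begin{lemma}\label{saturated}
A pure $\Lambda_H$-module $M$ of dimension $\delta$ has a lattice $M^0$ such that $M/M^0$ has no nonzero finitely generated submodule of dimension $<\delta$ over any open subgroup of $H$. We call such a lattice \emph{saturated}.
\end{lemma}
\begin{proof}
Fix a lattice $N$, and consider the lattices $N'\supset N$ with $\delta(N'/N)<\delta$. For $j=r-\delta$ the functors $\sE^j$ and $\sE^{j+1}$ vanish on $N'/N$, so $\sE^j(N')=\sE^j(N)$. Hence all the $N'$ embed in the image of $\sE^j\sE^j(N)$ in $\widetilde M$, which is finitely generated. Take for $M^0$ a maximal one. It has the required property over $H$. A submodule over an open subgroup has finitely many $H$-translates, and their sum has the same dimension, so the property holds over open subgroups as well.
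\end{proof}

\subsection{Multiplicities.}
Fix an integer $\delta\geq0$. For compact $H$, let $\mC_H$ be the quotient of the category of $\Lambda_H$-modules of dimension $\leq\delta$ by the modules of dimension $<\delta$. Let $\overline\mC_H$ be the analogous category of $k[[H]]$-modules. For $\delta(Y)\leq\delta$ and a uniform open subgroup $H'\subset H$ put
\[
m(Y,H')=\lim_{j\to\infty}\frac{\delta!}{j^\delta}\dim_kY/\fm_{H'}^jY.
\]
This is an integer, additive in exact sequences, and positive exactly when $\delta(Y)=\delta$. So objects of $\overline\mC_H$ have finite length. By the usual argument, the Jordan--H\"older factors of $\overline M$ in $\overline\mC_H$ do not depend on the lattice. Thus $m(M,H')=m(\overline M,H')$ is well defined and additive, and objects of $\mC_H$ have finite length too.

Suppose that $H'$ is normal in $H$, and put $J=\fm_{H'}k[[H]]$. Given compatible filtrations on $k[[H]]$ and $Y$ with commutative graded ring, and an ideal $\mathfrak a\subset\gr J$, we have $\mathfrak a^j\gr Y\subset\gr(J^jY)$. So if $\mathfrak a$ is generated by a system of parameters of $\gr Y$, then
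\begin{equation}\label{samuel}
m(Y,H')\leq e(\mathfrak a,\gr Y),
\end{equation}
where $e$ is the Hilbert--Samuel multiplicity. Recall that raising one of the parameters to the $n$-th power multiplies $e$ by $n$.

\begin{lemma}\label{mult}
Let $H$ be uniform with ordered basis $g_1,\dots,g_r$, and let $Y$ be a $k[[H]]$-module of dimension $\delta$.
\begin{enumerate}
\item If $H'\subset H$ is uniform and open then $m(Y,H)\leq m(Y,H')$. Moreover $m(Y,H_n)=p^{n\delta}m(Y,H)$.
\item If $Y$ is induced from $H_n$ then $m(Y,H)\geq p^{n(r-\delta)}$.
\item If $H'$ is a uniform normal subgroup of $H$ with ordered basis $g_i^{p^{a_i}}$, then $m(Y,H')\leq[H:H']\,m(Y,H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality holds because $\fm_{H'}\subset\fm_H$. The ideal $J=\fm_{H_n}k[[H]]$ is generated by the $(g_i-1)^{p^n}$, so
\[
\fm_H^{p^n(j+r)}\subset J^j\subset\fm_H^{p^nj}.
\]
This gives the rest of (1). If $Y$ is induced from $H_n$, then it is a direct sum of $p^{nr}$ modules of dimension $\delta$ over $H_n$. So $m(Y,H_n)\geq p^{nr}$, and (2) follows from (1).

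For (3) we may enlarge $k$ and choose linear forms $z_1,\dots,z_\delta$ which are a system of parameters of $\gr Y$. Then $e((z_l),\gr Y)=m(Y,H)$. Order the variables so that $a_1\geq\dots\geq a_r$. After a linear change of the $z_l$ we may assume that $z_l$ is $x_{i_l}$ plus a combination of later variables, with distinct indices $i_l$. Since $\gr(\fm_{H'}k[[H]])$ contains all the $x_i^{p^{a_i}}$, it contains the $p^{a_{i_l}}$-th power of $z_l$. Now apply \eqref{samuel}.
\end{proof}

\begin{lemma}\label{slow}
Let $H=L_0\ltimes U_0$, where $L_0,U_0$ are uniform, $[L_0,L_0]\subset L_0^{p^2}$ and $[H,U_0]\subset U_0^{p^2}$. Let $I$ be the kernel of $k[[H]]\to k[[L_0]]$ and put $L_n=L_0^{p^n}$. If $\delta(Y)=\delta$ and $\delta(Y/IY)<\delta$, then $m(Y,L_nU_0)=O(p^{n(\delta-1)})$.
\end{lemma}
\begin{proof}
By Nakayama's lemma $\delta\geq1$. Fix generators of $Y$. Choose finitely many relations between them whose images modulo $I$ have symbols generating the relations of $\gr(Y/IY)$. Let $N$ be a positive integer larger than the degrees of these symbols. Give $g-1$ weight $1$ for $g$ in a basis of $L_0$, and weight $N$ for $g$ in a basis of $U_0$. Filter $k[[H]]$ by the closed spans of the words of weight $\geq j$ in these elements, and give $Y$ the quotient filtration.

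By the assumptions on commutators, the graded ring is generated by commuting symbols $x$ (from $L_0$) and $y$ (from $U_0$). The $j$-th step of the filtration lies between $\fm_H^j$ and $\fm_H^{\lceil j/N\rceil}$, so $\gr Y$ still has dimension $\delta$. By the choice of $N$, the module $\gr Y/(y)\gr Y$ is a quotient of $\gr(Y/IY)$, so it has dimension $<\delta$. Therefore $\gr Y$ has a homogeneous system of parameters $z_1,\dots,z_\delta$ with $z_1\in(y)$. Apply \eqref{samuel} to $H'=L_nU_0$ and $\mathfrak a=(z_1,z_2^{p^n},\dots,z_\delta^{p^n})$.
\end{proof}

\subsection{Semisimplicity.}
In this subsection $G$ is any $p$-adic Lie group, $\Pi$ is an irreducible admissible representation of $G$, $M=\Pi^*$ and $\delta=\delta(\Pi)$.

\begin{pp}\label{socle}
The module $M$ is pure, and it is semisimple in $\mC_H$ for small $H$.
\end{pp}
\begin{proof}
The largest $\Lambda_H$-submodule of dimension $<\delta$ does not depend on $H$. So it is $G$-stable, and therefore zero.

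Each subobject of $M$ in $\mC_H$ is represented by a unique submodule $N$ such that $M/N$ has no nonzero submodule of dimension $<\delta$. This condition is unchanged when $H$ shrinks. Let $S_H\neq0$ represent the socle. If $H'$ is open and normal in $H$, then a simple object of $\mC_H$ is semisimple in $\mC_{H'}$, because its socle there is nonzero and $H$-stable. Hence $S_H\subset S_{H'}$. Fix an open pro-$p$ subgroup $H^0$ of $G$. Open subgroups of pro-$p$ groups are subnormal, so $S_H$ increases as $H\subset H^0$ shrinks. It is a $\Lambda_{H^0}$-submodule when $H$ is normal in $H^0$. As $M$ is noetherian, $S_H$ is independent of $H$ for small $H$. Since $gS_H=S_{gHg^{-1}}$, this submodule is $G$-stable, so it equals $M$.
\end{proof}

\begin{corollary}\label{finitelength}
The following are equivalent.
\begin{enumerate}
\item $\Pi$ has finite length over some compact open subgroup.
\item $\Pi$ is a finite direct sum of irreducible representations over every compact open subgroup.
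\item For some, equivalently every, compact open subgroup $H$, there is no nonzero closed $H$-stable subspace $\Pi'\subset\Pi$ with $\delta(\Pi')<\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two forms of (3) are equivalent, as one sees by summing finitely many translates of $\Pi'$. By the theorems of Clifford and Maschke, the socle of $M$ in the category of $\Lambda_H$-modules is independent of $H$. So it is $G$-stable, and (2) holds as soon as $M$ has a simple submodule over some $H$. Thus (1) and (2) are equivalent. Under (2), every quotient of $M$ is isomorphic to a submodule, so purity gives (3).

Assume (3). By Proposition~\ref{socle}, for small $H$ there is a submodule $\bigoplus S_i\subset M$ with quotient of dimension $<\delta$ and with each $S_i$ simple in $\mC_H$. By (3) it equals $M$. If $0\neq S'\subset S_i$ then $\delta(S')=\delta$ by purity. So $S_i/S'$ is a quotient of $M$ of dimension $<\delta$, and it vanishes. Hence the $S_i$ are simple modules.
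\end{proof}

\section{Endomorphisms over open subgroups.}\label{secalgebra}

\subsection{Smooth algebras.}
Let $\overline E$ be an algebraic closure of $E$. We call the simple factors $M_N(\overline E)$ of a finite-dimensional semisimple algebra its \emph{blocks}, and $N$ their \emph{size}. The proof below starts from the familiar description of ergodic actions of finite abelian groups by twisted group algebras.

\begin{pp}\label{smoothalgebra}
Let a $p$-adic Lie group $G$ act smoothly on a nonzero $\overline E$-algebra $A$. Assume that $A^H$ is finite-dimensional and semisimple for small $H$, and that $0,1$ are the only $G$-invariant central idempotents of $A$. Then the centre of $A$ is the algebra $C^\infty(G/Q,\overline E)$ of locally constant functions on $G/Q$, for a closed cocompact subgroup $Q$. If $G/Q$ is finite then $A$ is finite-dimensional.
\end{pp}
\begin{proof}
Choose a small uniform $H$ such that all the $H_n/H_{n+2}$ are abelian, and put $A_n=A^{H_n}$. The centre of $A$ is a union of subalgebras of the centres of the $A_n$. So it equals $C^\infty(X,\overline E)$ for a profinite set $X$ with a continuous action of $G$. Since $A_0$ is finite-dimensional, $H$ has finitely many orbits on $X$, and they are open. The assumption on idempotents then shows that $X$ is a single orbit $G/Q$.

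Next, $A$ has no $G$-stable two-sided ideal $J$ other than $0$ and $A$. Indeed, $J\cap A_n=z_nA_n$ for a central idempotent $z_n$ of $A_n$. The $z_n$ form an increasing sequence in $A_0$, which is therefore stationary. Its limit is central in $A$ and is the unit of $J$, so it is $G$-invariant.

\emph{Step 1: splitting a primitive idempotent.} Let $\eps$ be a primitive idempotent of $A_n$, and put $a(n,\eps)=\dim\eps A_{n+1}\eps$. The semisimple algebra $B=\eps A_{n+2}\eps$ is the sum of its eigenspaces $B_\chi$ for $H_n/H_{n+2}$, and $B_1=\overline E\eps$. The trace form pairs $B_\chi$ perfectly with $B_{\chi^{-1}}$, so every nonzero element of $B_\chi$ is invertible in $B$. Hence $\Gamma=\{\chi:B_\chi\neq0\}$ is a group killed by $p^2$, the $B_\chi$ with $\chi\in\Gamma$ are lines, and they commute up to a bicharacter of $\Gamma$. Moreover
\[
\eps A_{n+1}\eps=\bigoplus_{\chi\in\Gamma[p]}B_\chi.
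\]
Let $\eps'$ be a primitive idempotent of this algebra. By the same description at level $n+1$, the subspace $\eps'A_{n+2}\eps'\subset B$ is a sum of distinct characters of $H_{n+1}$. Each is the restriction of an element of $\Gamma$. Therefore
\[
a(n+1,\eps')\leq|\Gamma/\Gamma[p]|=|\Gamma^p|\leq|\Gamma[p]|=a(n,\eps).
\]
If equality holds then $\Gamma[p]=\Gamma^p$. Every bicharacter of $\Gamma$ is trivial on $\Gamma^p\times\Gamma^p$, so in that case $\eps A_{n+1}\eps$ is commutative.

\emph{Step 2: a corner with bounded blocks.} Choose $(n_0,\eps_0)$ minimizing $a$. Put $\mE_{n_0}=\{\eps_0\}$, and let $\mE_{n+1}$ be the set of primitive idempotents of the algebras $\eps A_{n+1}\eps$ for $\eps\in\mE_n$. By Step 1 and minimality, all these algebras are commutative. So $\mE_n$ is a set of orthogonal primitive idempotents of $A_n$ with sum $\eps_0$. The group $H_{n_0}$ permutes it, and does so transitively because $\eps_0$ is primitive in $A_{n_0}$. Hence $H_{n_0}$ is transitive on $\mE=\varprojlim\mE_n$, and all blocks of $\eps_0A_n\eps_0$ have the same size $N_n$.

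If $\eps,\eps'\in\mE_n$ lie in the same block, there are $u\in\eps'A_n\eps$ and $u'\in\eps A_n\eps'$ with $uu'=\eps'$ and $u'u=\eps$, unique up to reciprocal scalars. So $x\mapsto uxu'$ is a canonical isomorphism $\theta_{\eps',\eps}:\eps A\eps\to\eps'A\eps'$. It respects the $A_m$ for $m\geq n$, and therefore the sets $\mE_m$. For $\omega,\omega'\in\mE$ write $\omega\sim_n\omega'$ if $\omega_n,\omega_n'$ lie in the same block and $\theta_{\omega_n',\omega_n}(\omega_m)=\omega_m'$ for all $m\geq n$. This is an $H_{n_0}$-invariant equivalence relation whose classes have $N_n$ elements. Replacing $u,u'$ by $u\omega_{n+1},\omega_{n+1}u'$ shows that $\sim_n$ implies $\sim_{n+1}$.

Fix $\omega\in\mE$. The stabilizers of its classes form an increasing sequence of closed subgroups of $H_{n_0}$, containing the stabilizer of $\omega$ with index $N_n$. Such a sequence is stationary: the closure of its union is a finitely generated pro-$p$ group, so some term surjects onto its Frattini quotient. Thus the $N_n$ are bounded, say by $N'$.

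\emph{Step 3: conclusion.} The $G$-translates of $\eps_0$ generate the unit ideal, so $1=\sum_{i=1}^sa_i\eps_ib_i$ with $\eps_i\in G\eps_0$. For large $n$ all these elements lie in $A_n$. By Step 2, each $\eps_i$ has rank at most $N'$ in each block of $A_n$. So all blocks of all the $A_n$ have size at most $sN'$.

Let $N$ be the largest size that occurs, and let $z$ be the unit of a block of size $N$ of some $A_n$. Let $m\geq n$, and let $z'$ be the unit of a block of $A_m$ with $zz'\neq0$. Then $zA_n$ embeds in $z'A_m$. So $z'A_m$ has size $N$ and $zz'=z'$. It follows that $z$ is central in $A$, and likewise so is each $z'$. If $X$ is finite we get $\dim zA_m\leq N^2|X|$ for all $m$. Then $zA$ is finite-dimensional, and $A$ is the sum of its finitely many $G$-translates.
\end{proof}

\subsection{Cocompact subgroups.}
From now on $G$ is of simple type, with centre $Z$, derived group $G^{\mathrm{der}}$ and Lie algebra $\fg=\fz\oplus[\fg,\fg]$. The Lie algebra $[\fg,\fg]$ is simple over $\bQ_p$. The following lemma is of a classical kind (compare \cite[Section~9]{BT}).

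\begin{lemma}\label{cocompact}
Let $Q\supset Z$ be a closed cocompact subgroup of $G$, with Lie algebra $\fq$. Then $\fq=\fz$, or $\fq=\fg$, or the normalizer $R$ of $\fq$ in $G$ lies in a proper parabolic subgroup.
\end{lemma}
\begin{proof}
Let $S$ be a maximal split torus, with centralizer $T$, and let $TU$ be a minimal parabolic subgroup. Put $t=\lambda(p)$ for a strictly dominant cocharacter $\lambda$ of $S$. Let $V\subset\bigwedge^{\dim\fq}\fg$ be the span of the $G$-orbit of the line $\ell=\bigwedge^{\dim\fq}\fq$. The element $t$ is diagonalizable on $V$, with powers of $p$ as eigenvalues, and $U$ acts trivially on the eigenspace for the highest power. Some translate $\ell'$ of $\ell$ has nonzero projection to this eigenspace, and $t^{-n}\ell'$ converges to that projection. The orbit of $\ell$ is compact, so it contains the limit. After conjugating $Q$ we may thus assume that $U\subset R$.

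By the Bruhat decomposition, $R$ is the union of the $UnU$ for $n\in R\cap N_G(S)$. The group $R_1$ generated by the corresponding $nUn^{-1}$ is normalized by $T$. So $P=TR_1$ is a group containing $TU$, that is, a parabolic subgroup. It contains $nTUn^{-1}$, and hence $n$, for all these $n$. Thus $R\subset P$. If $P=G$ then $R_1$ is normal in $G$, so $R$ contains all conjugates of $U$. Their Lie algebras span $[\fg,\fg]$. Then $\fq$ is an ideal containing $\fz$, so it is $\fz$ or $\fg$.
\end{proof}

The group $G$ acts smoothly on $A(\Pi)$ by conjugation, and $A(\Pi)^H=\End_H(\Pi)$.

\begin{pp}\label{dichotomy}
Let $\Pi$ be an admissible representation of $G$ with a central character, which is indecomposable over every finite extension of $E$. Assume that $\delta(\Pi)<\dim G^{\mathrm{der}}$, and that $\End_H(\Pi)$ is finite-dimensional and semisimple for small $H$. Then one of the following holds.
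\begin{enumerate}
\item There is a $G$-equivariant unital algebra homomorphism $C^\infty(G/P,E)\to A(\Pi)$, for some proper parabolic subgroup $P$.
\item $A(\Pi)$ is finite-dimensional and commutes with $G^u$.
\end{enumerate}
\end{pp}
\begin{proof}
Apply Proposition~\ref{smoothalgebra} to $A(\Pi)\otimes_E\overline E$. We get $X=G/Q$ with $Q\supset Z$, and we go through the cases of Lemma~\ref{cocompact}.

If $\fq=\fg$ then $X$ is finite, so $A(\Pi)$ is finite-dimensional. The kernel of the action of $G$ on it is open and normal. It contains $G^u$, because each element of a unipotent radical has conjugates tending to $1$. This is (2).

If $\fq=\fz$, let $H$ be a uniform open subgroup of $G^{\mathrm{der}}$. Its stabilizers in $X$ are finite, hence trivial. So $X$ is a finite union of copies of $H$. Consider the characteristic function of the union of the corresponding copies of $H_n$. Its translates under $H/H_n$ are orthogonal idempotents with sum $1$. Hence $\Pi^*$ is induced from $H_n$ after a finite extension of $E$. Such extensions do not change multiplicities, so Lemma~\ref{mult}(2) gives $m(\Pi^*,H)\geq p^n$ for all $n$. This is absurd.

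In the remaining case we have a $G$-map $X\to G/R\to G/P$. The image of $x$ depends only on the stabilizer of $x$ in $G$. The Galois group of $\overline E/E$ acts on $X$ through its action on idempotents. It commutes with $G$, so it preserves stabilizers. Hence the characteristic functions pulled back from $G/P$ are Galois invariant, and they lie in $A(\Pi)$. This is (1).
\end{proof}

\section{Parabolic induction.}\label{secinduction}
In this section $P=LU$ is a parabolic subgroup of $G$, with Levi subgroup $L$ and unipotent radical $U$.

\subsection{Imprimitivity.}
Let $\Pi$ be an admissible representation of $G$ such that $M=\Pi^*$ is pure of dimension $\delta$. Suppose given a $G$-equivariant unital homomorphism $C^\infty(G/P,E)\to A(\Pi)$. For a compact open $V\subset G/P$, write $1_V$ for the corresponding projector on $\Pi$ or on $M$, and put $M_V=1_VM$. This is a $\Lambda_H$-module for small $H$, and $gM_V=M_{gV}$.

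\begin{lemma}\label{disjoint}
If $V,V'$ are disjoint, then $\overline M_V$ and $\overline M_{V'}$ have no common Jordan--H\"older factor in $\overline\mC_{H'}$, for any compact open $H'$ stabilizing $V$ and $V'$.
\end{lemma}
\begin{proof}
A common factor over $H'$ gives one over each open subgroup of $H'$. So the assertion passes to smaller sets and to finite disjoint unions. By compactness, it is enough to prove it for sufficiently small neighbourhoods $V,V'$ of two given points $x\neq x'$.

The stabilizers of $x$ and $x'$ contain a common maximal split torus $S$. Their Lie algebras are the sums of the nonnegative weight spaces of two cocharacters $\lambda,\lambda'$ of $S$. Put $a=\lambda(p)$ and $a'=\lambda'(p)$. Choose a uniform open subgroup $H=\exp\fh$, where $\fh$ is a direct sum of lattices in the weight spaces of $S$. For $c=\mu(p)$, with $\mu$ a cocharacter of $S$, put
\[
\Delta(c)=[\fh:\fh\cap\Ad(c)\fh]=\prod_\alpha p^{\max(0,\langle\alpha,\mu\rangle)\dim\fg_\alpha}=\Delta(c^{-1}).
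\]
Distinct conjugate parabolic subgroups contain no common minimal parabolic subgroup. So $\lambda,\lambda'$ lie in no common closed chamber, and some root is positive on one and negative on the other. Therefore
\begin{equation}\label{strict}
\Delta(aa')<\Delta(a)\Delta(a').
\end{equation}

Write $m_c(Y)=m(Y,cH_nc^{-1})$, where $c\in\{a^{-1},1,a'\}$ and $n$ is large. The intersection of two of these three groups is uniform and normal in both. Parts (1) and (3) of Lemma~\ref{mult} give, for every $Y$ of dimension at most $\delta$,
\begin{equation}\label{harnack}
m_{a^{-1}}(Y)\leq\Delta(a)m_1(Y),\quad m_1(Y)\leq\Delta(a')m_{a'}(Y),\quad m_{a^{-1}}(Y)\leq\Delta(aa')m_{a'}(Y).
\end{equation}

The orbit $Hx$ is open and carries an $H$-invariant real measure. The element $a$ fixes $x$, and its Jacobian at $x$ has absolute value $\Delta(a)$. So if $V$ is small enough, then $V$ and $aV$ lie in $Hx$ and $\operatorname{vol}(aV)=\Delta(a)\operatorname{vol}(V)$. Take $n$ so large that $H_n$ stabilizes both sets. The group $H$ normalizes $H_n$ and permutes the $H_n$-orbits in $Hx$ transitively. Hence $m_1(M_W)$ is proportional to $\operatorname{vol}(W)$ for $H_n$-stable $W\subset Hx$. We obtain
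\[
m_{a^{-1}}(M_V)=m_1(M_{aV})=\Delta(a)m_1(M_V).
\]
In the same way, if $V'$ is small enough,
\[
m_1(M_{V'})=\Delta(a')m_1(M_{a'^{-1}V'})=\Delta(a')m_{a'}(M_{V'}).
\]
By additivity, the first inequality in \eqref{harnack} is an equality for every Jordan--H\"older factor of $\overline M_V$, and the second is an equality for every factor of $\overline M_{V'}$. A common factor $Y$ would satisfy $m_{a^{-1}}(Y)=\Delta(a)\Delta(a')m_{a'}(Y)>0$. By \eqref{strict}, this contradicts the third inequality.
\end{proof}

\begin{pp}\label{imprimitivity}
We have $\Pi\cong\Ind_P^G\sigma$ for an admissible Banach space representation $\sigma$ of $P$, and $\delta(\sigma)=\delta(\Pi)-\dim G/P$.
\end{pp}
\begin{proof}
Fix a uniform open subgroup $H$ and a saturated lattice $M^0$ over $H$. Let $V$ be compact open, with complement $V'$. Over the stabilizer of $V$ in $H$, the torsion module
\[
C=(1_VM^0\oplus1_{V'}M^0)/M^0
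\]
is a quotient of both $1_VM^0$ and $1_{V'}M^0$. So $\delta(C)<\delta$ by Lemma~\ref{disjoint}, and $C=0$ by saturation. Thus the norm on $\Pi$ dual to $M^0$ is $H$-invariant and satisfies $\|1_V\|\leq1$ for all $V$.

The rest is Mackey's argument. For $y\in G/P$ and $w\in\Pi$ put $|w|_y=\inf_{V\ni y}\|1_Vw\|$. Compactness and the ultrametric inequality give $\|w\|=\sup_y|w|_y$. Let $x$ be the base point and let $\sigma$ be the separated completion of $\Pi$ for $|\cdot|_x$. It is a Banach space representation of $P$. Define $\Phi:\Pi\to\Ind_P^G\sigma$ by letting $\Phi(w)(g)$ be the image of $gw$. This map is $G$-equivariant, and $\Phi(1_Vw)(g)=1_V(g^{-1}x)\Phi(w)(g)$.

On $1_{Hx}\Pi$ the map $\Phi$ is an isometry into $\Ind_{P\cap H}^H\sigma$. Its image there is dense. Indeed, a given function can be approximated near each point by some $\Phi(w)$, and the approximations can be patched with the $1_V$. So $\Phi$ is an isomorphism over the open set $Hx$. As the translates of $Hx$ cover $G/P$, it is an isomorphism.

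If $\overline\sigma$ is the reduction of the unit ball, then $\overline\sigma^{P\cap H}=(\Ind_{P\cap H}^H\overline\sigma)^H$ is finite-dimensional, so $\sigma$ is admissible. Finally, $M_{Hx}=\Lambda_H\otimes_{\Lambda_{P\cap H}}\sigma^*$. By faithful flatness the first nonzero $\sE^i$ occurs in the same degree for $M_{Hx}$ and for $\sigma^*$, which gives the formula for $\delta(\sigma)$.
\end{proof}

\subsection{The unipotent radical.}
\begin{pp}\label{radical}
The group $U$ acts trivially on every irreducible admissible Banach space representation $\sigma$ of $P$.
\end{pp}
\begin{proof}
Put $M=\sigma^*$ and $\delta=\delta(\sigma)$. Choose open subgroups $L_0\subset L$ and $U_0\subset U$ as in Lemma~\ref{slow}, whose notation we keep, and put $U_n=U_0^{p^n}$. By Proposition~\ref{socle} and Lemma~\ref{saturated}, $M$ has a saturated lattice $M^0$ over $H=L_0U_0$. Let $t$ be a central element of $L$ which is diagonalizable on $\Lie U$, with positive powers of $p$ as eigenvalues.

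Given $n$, we have $L_nt^iU_0t^{-i}\subset L_nU_n\subset L_nU_0$ for large $i$. The outer groups are conjugate in $P$, so $M$ has the same multiplicity over both. By Lemma~\ref{mult}(1), $m(M,L_nU_0)=m(M,L_nU_n)$. By the same lemma and additivity, every subquotient $Y$ of $\overline M$ satisfies
\[
m(Y,L_nU_0)=m(Y,L_nU_n)=p^{n\delta}m(Y,H).
\]
So Lemma~\ref{slow} shows that $\delta(Y)=\delta$ implies $\delta(Y/IY)=\delta$. Apply this to $Y=I^j\overline M$. Since $m(\overline M,H)$ is finite, $\delta(I^j\overline M)<\delta$ for some $j$. By saturation $I^j\overline M=0$.

It follows that some $U_n$ acts trivially on $M^0/p^2M^0$. Hence the elements of $U_n$ have logarithms which are bounded operators on $\sigma$, and they are the exponentials of these. Choose a basis of $\Lie U$ consisting of eigenvectors $\xi$ for $t$ with $\exp\xi\in U_n$, and let $X_\xi$ be the logarithm of the operator $\exp\xi$. A product $X$ of $j$ of the $X_\xi$ satisfies $tXt^{-1}=p^bX$ with $b\geq j$. So $\|X\|\leq p^{-j}\|t\|\|t^{-1}\|\|X\|$, which forces $X=0$ for large $j$. Therefore the common kernel of the $X_\xi$ is nonzero. It is the space of invariants of any small open subgroup of $U$, so it is closed and $P$-stable, and it equals $\sigma$. Thus an open subgroup of $U$ acts trivially, and its conjugates by powers of $t$ exhaust $U$.
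\end{proof}

\section{Irreducible Banach space representations.}

\subsection{Proof of Theorem~\ref{reductive}.}
The first assertion is Corollary~\ref{finitelength}. Together with Schur's lemma, it shows that $\End_H(\Pi)$ is finite-dimensional and semisimple for every compact open $H$. If $H$ is uniform and open in $G^{\mathrm{der}}$, then $\Lambda_H$ is a domain but not a division ring. So its simple modules admit no nonzero map to $\Lambda_H$, and $\delta(\Pi)<\dim H$. Hence Proposition~\ref{dichotomy} applies.

In its first case, $\Pi\cong\Ind_P^G\sigma$ by Proposition~\ref{imprimitivity}. The representation $\sigma$ is absolutely irreducible because $\Pi$ is, and $U$ acts trivially on it by Proposition~\ref{radical}. In its second case, a closed subspace stable under an open subgroup is the image of an idempotent of $A(\Pi)$, by semisimplicity. So it is $G^u$-stable. The two cases exclude each other, because the functions supported on a proper nonempty compact open subset of $P\backslash G$ do not form a $G^u$-stable subspace. \qed

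\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{localg}.}
By Corollary~\ref{finitelength}, case (3) holds if and only if $\Pi|_K$ has infinite length. So the three cases exclude each other. Assume that the length is finite, and apply Theorem~\ref{reductive}.

Suppose first that $\Pi=\Ind_B^G\sigma$, where $B=TU$ is the upper-triangular Borel subgroup. By Schur's lemma $\sigma$ is a character. By Frobenius reciprocity, $\End_K(\Pi)$ embeds in the space of continuous $U(\mO_F)$-invariant linear forms on $\Pi$. The functions supported on one $U(\mO_F)$-orbit in the open cell of $B\backslash G$ form a copy of $C(\mO_F,E)$. This space has no nonzero continuous translation-invariant linear form. These copies span a dense subspace of the kernel of evaluation at $1$. So $\End_K(\Pi)=E$. As $\Pi|_K$ is semisimple, it is irreducible.

Otherwise every closed $K$-stable subspace is stable under $KZ\cdot\SL_2(F)=G^+$. Suppose that $\Pi|_K$ is reducible. Let $\Pi_0$ be an irreducible subrepresentation, and put $\Pi_1=g\Pi_0$ for some $g\notin G^+$. Then $\Pi_0$ and $\Pi_1$ are distinct and irreducible over $G^+$, hence over $K$. Their sum is direct, closed and $G$-stable, so it is $\Pi$. This is case (2).

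If $\Pi$ has an infinitesimal character then $\delta(\Pi)\leq d$ by Theorem~\ref{bounds}(1). If $\delta(\Pi)\leq d$ then $\delta(\Pi')<d$, so $\Pi'$ is finite-dimensional by Theorem~\ref{bounds}(2). This proves Theorem~\ref{main}.

For the corollary, note that a locally algebraic vector generates a finite-dimensional representation of $K$. Conversely, let $\Pi'\neq0$ be a finite-dimensional $K$-stable subspace. After enlarging $E$, it contains a subspace on which an open subgroup of $\SL_2(F)$ acts by an irreducible $\bQ_p$-algebraic representation. Extend the latter to an algebraic representation $W$ of $\GL_2(F)$. After enlarging $E$ again, we can twist $\Pi$ so that its central character agrees with that of $W$ near $1$. The subspace then consists of locally algebraic vectors. \qed

\subsection{Proof of Theorem~\ref{open}.}
Let $\Pi$ be one of the $\Pi_i$ and put $M=\Pi^*$. We may shrink $H$ freely. By Theorem~\ref{bounds} we have $\delta(M)=d$, and the modules of dimension $<d$ are the finite-dimensional ones. Form $\mC_H$ with $\delta=d$, and let $\widetilde M=\sE^{2d}\sE^{2d}(M)$ be as in \eqref{hull}. It is pure and contains $M$ with finite codimension.

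On finite-dimensional modules, $\sE^i$ vanishes for $i<3d$. Since $d\geq2$ we have $2d+1<3d$. So $\sE^{2d}$ inverts the morphisms with finite-dimensional kernel and cokernel, and it factors through $\mC_H$. Therefore every endomorphism of $M$ in $\mC_H$ comes from an endomorphism of $\widetilde M$, which is unique by purity:
\begin{equation}\label{ends}
\End_{\Lambda_H}(\widetilde M)=\End_{\mC_H}(M).
\end{equation}
By Proposition~\ref{socle}, this ring is semisimple artinian for small $H$.

We claim that it is finite-dimensional. Let $z$ be the unit of one of its simple factors, and let $Y$ be a simple quotient of $z\widetilde M$. That factor acts faithfully on $\Hom_{\Lambda_H}(z\widetilde M,Y)$, so it is enough to show that this space is finite-dimensional. This is clear if $Y$ is finite-dimensional. Otherwise $\delta(Y)=d$. Any $n$ maps that are linearly independent over $\End(Y)$ give a surjection onto $Y^n$, so $n$ is bounded by a multiplicity. As $\End(Y)$ is finite-dimensional by Schur's lemma, the claim follows.

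The map \eqref{hull} is functorial and compatible with restriction to open subgroups. So the action of $G=\GL_2(F)$ extends to $\widetilde M$. We obtain an admissible representation $\widetilde\Pi$ with a central character, which has $\Pi$ as a quotient. A nonzero $G$-stable submodule of $\widetilde M$ is infinite-dimensional, so it meets $M$, so it contains $M$. The same holds over finite extensions of $E$. Hence Proposition~\ref{dichotomy} applies to $\widetilde\Pi$.

In its first case, Proposition~\ref{imprimitivity} gives $\widetilde\Pi\cong\Ind_B^G\sigma$ with $\delta(\sigma)=0$. So $\sigma$ is finite-dimensional. By Proposition~\ref{radical}, it is a successive extension of characters over a finite extension of $E$. This is impossible because $\Pi$ is non-principal. So $A(\widetilde\Pi)$ is finite-dimensional and commutes with $\SL_2(F)$.

Now let $N\subset M$ be a $\Lambda_H$-submodule. By semisimplicity and \eqref{ends}, it is the image in $\mC_H$ of an idempotent endomorphism $\eps$ of $\widetilde M$. The module $(1-\eps)N$ is finite-dimensional, hence zero. So $N$ is contained with finite codimension in $M\cap\eps\widetilde M$, which is $\SL_2(F)$-stable. Taking annihilators in $\Pi$ proves (1).

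By purity, $\Hom_H(\Pi_1,\Pi_2)$ embeds in $\Hom_{\mC_H}(\Pi_2^*,\Pi_1^*)$. By semisimplicity, the dimension of the latter is at most $\dim A(\widetilde\Pi_1)+\dim A(\widetilde\Pi_2)$. So $\bigcup_H\Hom_H(\Pi_1,\Pi_2)$ is a finite-dimensional smooth representation of $\SL_2(F)$. It is therefore trivial, which proves (2).

For (3), an $\Iw$-linear map is linear for $\Iw Z\cdot\SL_2(F)=G^+$ by (2). If there is a nonzero one, then $G/G^+$ has an eigenvector in $\Hom_{G^+}(\Pi_1,\Pi_2)$. This is a nonzero $G$-linear map $\Pi_1\to\Pi_2\otimes(\nr_{\pm1}\circ\det)$, hence an isomorphism. The remaining implications are clear. \qed

\appendix
\section{Dimension bounds for $\SL_2(F)$.}\label{appendix}
We may enlarge $E$, and we assume that it contains the images of all $d$ embeddings $\iota:F\to\overline E$. Then $\mathfrak{sl}_2(F)\otimes_{\bQ_p}E=\bigoplus_\iota\mathfrak{sl}_2(E)$. Write $X_\iota$ for the components of $X\in\mathfrak{sl}_2(F)$, and $\Omega_\iota$ for the Casimir elements. Recall that the dual of the space of locally analytic vectors of $\Pi$ is $D(H,E)\otimes_{\Lambda_H}\Pi^*$, where $D(H,E)$ is the distribution algebra \cite[Theorem~7.1]{ST03}.

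\begin{thm}\label{bounds}
Let $H\subset\SL_2(F)$ be a compact open subgroup and let $M$ be a $\Lambda_H$-module.
\begin{enumerate}
\item If a nonzero polynomial in some $\Omega_\iota$ kills $D(H,E)\otimes_{\Lambda_H}M$, then $\delta(M)\leq d$.
\item If $\delta(M)>0$, then $\delta(M)\geq d$.
\end{enumerate}
\end{thm}

Part (1) is essentially Sorgdrager's theorem \cite{Sorgdrager}. We follow his method of computing the symbols of Casimir elements at varying radii, with weights chosen to include $p=2$. Part (2) should be compared with \cite{Timmins}, which excludes dimension one when $F\neq\bQ_p$, and with \cite{Zhao}, which works with $p>2$ under a Casimir condition. Our proof of it combines a convexity argument with the counting idea in Joseph's proof of Bernstein's inequality.

\subsection{A family of valuations.}
Let $\pi$ be a uniformizer of $F$, let $k_F$ be its residue field, and let $e,f$ be its ramification index and residue degree. Let $\zeta_1,\dots,\zeta_f\in\mO_F$ lift a basis of $k_F$ over $\mathbf F_p$. The elements $t_{ij}=\zeta_i\pi^j$, for $0\leq j<e$, form a $\bZ_p$-basis of $\mO_F$. Fix an $F$-basis $X_1,X_2,X_3$ of $\mathfrak{sl}_2(F)$ and real numbers $a_1,a_2,a_3$. Choose $C>0$ such that all the weights
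\[
w_{lj}=Cp^{a_l+j/e}
\]
are at least $2$. We may assume that $H=\exp(p^N\bigoplus_l\mO_FX_l)$ with $N$ large. This group is uniform, with ordered basis $g_{lij}=\exp(p^Nt_{ij}X_l)$. Put $b_{lij}=g_{lij}-1$.

Consider the function $\omega$ sending $\exp(\sum c_{lij}p^Nt_{ij}X_l)$ to $\min(w_{lj}+v(c_{lij}))$. For large $N$, the Campbell--Hausdorff formula shows that it is a $p$-valuation with $\omega([g,g'])>\omega(g)+\omega(g')$ for $g,g'\neq1$. Write $w\alpha$ for the weight of the ordered monomial $b^\alpha$, and put
\[
v_s\Bigl(\sum c_\alpha b^\alpha\Bigr)=\min_\alpha\bigl(v(c_\alpha)+s\,w\alpha\bigr)\qquad(0<s\leq1).
\]
By Lazard's description of the graded ring \cite[III.2.3]{Lazard} we have $v_s(b^\alpha b^\beta-b^{\alpha+\beta})>s(w\alpha+w\beta)$ for $s=1$. The coefficients are integral, so the same holds for all $s\leq1$. Thus $k[[H]]$, filtered by weight, has graded ring $R=k[x_{lij}]$. Moreover $v_s$ is a valuation on $\mO[[H]]$ with graded ring $R[\epsilon]$, where $\epsilon$ is the symbol of $\varpi$. The completion $D_s$ of $\Lambda_H$ for $v_s$ is a $D(H,E)$-algebra with graded ring $R[\epsilon^{\pm1}]$.

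Fix a lattice $M^0$ and a surjection $\mO[[H]]^c\to M^0$. These give quotient filtrations on $\overline M$ (by weight) and on $M^0$ (by $v_s$). Among the products of a monomial $b^\alpha$ and a generator, choose elements $u_i\in M^0$ whose symbols form a $k$-basis of $\gr\overline M$. Let $w_i$ be their weights. Then $M^0=\prod_i\mO u_i$. The weight filtration is linearly comparable to the $\fm_H$-adic one. So $\gr\overline M$ has dimension $\delta(M)$, and
\begin{equation}\label{count}
\#\{i:w_i\leq n\}=O(n^{\delta(M)}).
\end{equation}

\begin{lemma}\label{basis}
There is $s_0\in(0,1)$ such that, for $s<s_0$, the filtration on $M^0$ is given by $v_s(\sum c_iu_i)=\min_i(v(c_i)+sw_i)$, and its graded module is $(\gr\overline M)[\epsilon]$.
\end{lemma}
\begin{proof}
Choose finitely many relations of $\overline M$ whose symbols generate the relations of $\gr\overline M$, and lift them to relations of $M^0$. In a lift, the terms of lower weight have coefficients divisible by $\varpi$. So for small $s$ the lifts have the same symbols for $v_s$. Then the graded module of $M^0$ is a quotient of $(\gr\overline M)[\epsilon]$. By successive approximation, each element of filtration $\geq\nu$ is a sum $\sum c_iu_i$ with $v(c_i)+sw_i\geq\nu$ for all $i$. The $c_i$ are unique, which gives both assertions.
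\end{proof}

For $s<s_0$, the completion $M_s=D_s\otimes_{\Lambda_H}M$ is thus a Banach space with orthogonal basis $(u_i)$, and $M_s\subset M_{s'}$ for $s<s'$. For $u\in\bigcap_sM_s$, the function $s\mapsto v_s(u)$ is concave.

Let $(t_{ij}^*)$ be the basis of $F$ dual to $(t_{ij})$ under the trace form. Then
\begin{equation}\label{log}
p^NX_{l,\iota}=\sum_{i,j}\iota(t_{ij}^*)\log(1+b_{lij}).
\end{equation}
Let $\mathfrak d$ be the different. Comparing the lattices dual to $\pi^j\mO_F$ and $\pi^{j+1}\mO_F$ shows that, for fixed $j$, the $t_{ij}^*$ form an $\mathbf F_p$-basis of $p\pi^{-j-1}\mathfrak d^{-1}/p\pi^{-j}\mathfrak d^{-1}$. So $t_{ij}^*=c_jz_{ij}$, where $v(c_j)=\kappa-j/e$ for a constant $\kappa$, and the $z_{ij}\in\mO_F$ reduce to a basis of $k_F$ for each $j$. For an embedding $\eta:k_F\to k$ put
\[
y_{l,j,\eta}=\sum_i\eta(\overline z_{ij})x_{lij}.
\]
These $3d$ linear forms are a system of coordinates of $R$. Finally, put $s(\theta)=(Cp^\theta\log p)^{-1}$ and $\phi(\theta)=(\log p)^{-1}-\theta$.

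\begin{lemma}\label{symbol}
Let $\theta$ be a large real number and let $s=s(\theta)$. Then $v_s(p^NX_{l,\iota})\geq\kappa+a_l+\phi(\theta)$. Equality holds if and only if $\theta=a_l+j/e+n$ with integers $n$ and $0\leq j<e$. In that case the symbol of $X_{l,\iota}$ is a unit times $y_{l,j,\eta}^{p^n}$, where $\eta^{p^n}$ is the reduction of $\iota$.
\end{lemma}
\begin{proof}
The term $\iota(t_{ij}^*)b_{lij}^\nu/\nu$ in \eqref{log} has valuation at least
\[
\kappa+a_l+(sCp^{\theta'}-\theta'),\qquad\text{where }\theta'=a_l+j/e+v(\nu),
\]
with equality exactly when $\nu$ is a power of $p$. The function $\theta'\mapsto sCp^{\theta'}-\theta'$ has a strict minimum at $\theta$, with value $\phi(\theta)$. If $\theta=a_l+j/e+n$, the terms of least valuation are therefore those with this $j$ and with $\nu=p^n$. Their sum has the stated symbol.
\end{proof}

\subsection{Proof of Theorem~\ref{bounds}(1).}
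Take the standard basis with $[X_1,X_2]=X_3=\operatorname{diag}(1,-1)$, so that $\Omega_\iota=X_{3,\iota}^2+4X_{1,\iota}X_{2,\iota}-2X_{3,\iota}$. Take
\[
a_1=0,\qquad a_2=\frac1e,\qquad a_3=v(2)+\frac1{2e},
\]
so that $v(4)+a_1+a_2=2a_3$. Apply Lemma~\ref{symbol}, noting that $\phi(\theta)\to-\infty$. For large $\theta\in a_3+\frac1e\bZ$, the symbol of $\Omega_\iota$ is that of $X_{3,\iota}^2$. For large $\theta\in\frac1e\bZ$, it is that of $4X_{1,\iota}X_{2,\iota}$. In both cases $v_s(\Omega_\iota)\to-\infty$. So the symbol of the given polynomial in $\Omega_\iota$ is a unit times a power of the symbol of $\Omega_\iota$, and it kills $\gr\overline M$ by Lemma~\ref{basis}.

As $\theta$ runs through $a_l+\frac1e\bZ$ modulo $f$, the pair $(j,\eta)$ takes each of its $d$ values once. Hence all the $y_{3,j,\eta}$ vanish on the support of $\gr\overline M$. The other $2d$ coordinates fall into $d$ pairs, and the product of each pair vanishes on the support. So the support has dimension at most $d$. \qed

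\subsection{Proof of Theorem~\ref{bounds}(2).}
Take $X_1,X_2,X_3$ to be nilpotent, and take all $a_l=0$. Since $\delta(M)>0$, there are a coordinate $y=y_{l,j,\eta}$ and a generator $u$ of $M^0$ whose symbol in $\gr\overline M$ is not killed by any power of $y$. Put $X=X_l$ and $\mathbf X=\prod_\iota X_\iota$.

\begin{lemma}\label{nonnilpotent}
For every $s<s_0$ we have $v_s(\mathbf X^nu)\leq O(n)$.
\end{lemma}
\begin{proof}
Lift $y$ to an $\mO$-linear combination $\widetilde y$ of the $b_{lij}$, with $l$ and $j$ fixed. It commutes with all the $X_\iota$. For $u'\in\bigcap_sM_s$ put
\[
v_s'(u')=\lim_{n\to\infty}\bigl(v_s(\widetilde y^nu')-nsw_{lj}\bigr)\in\mathbf R\cup\{\infty\}.
\]
This is an increasing limit of concave functions of $s$. So it is concave, and $v_s'\geq v_s$. By the choice of $u$ we have $v_s'(u)=0$. By Lemma~\ref{symbol}, for each $\iota$ there is $s_\iota<s_0$ at which $X_\iota$ has the same symbol as a scalar multiple of a power of $\widetilde y$. Consequently
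\begin{equation}\label{similitude}
v'_{s_\iota}(X_\iota u')=v_{s_\iota}(X_\iota)+v'_{s_\iota}(u')\quad\text{for all }u'.
\end{equation}

For a set $\Sigma$ of embeddings, put $f_{\Sigma,n}(s)=v_s'(\prod_{\iota\in\Sigma}X_\iota^nu)$. The $X_\iota$ are bounded on each $M_s$, so $f_{\Sigma,n}(s)\geq-O(n)$ for each $s$. We prove by induction on $\Sigma$ that $f_{\Sigma,n}(s)\leq O(n)$ for each $s$. This is clear for the empty set. If $\iota\in\Sigma$, it holds at $s_\iota$ by \eqref{similitude} and the inductive hypothesis. Given $s\neq s_\iota$, write $s_\iota=\lambda s+(1-\lambda)s'$ with $0<\lambda<1$ and $0<s'<s_0$. Concavity gives
\[
\lambda f_{\Sigma,n}(s)+(1-\lambda)f_{\Sigma,n}(s')\leq f_{\Sigma,n}(s_\iota)\leq O(n),
\]
and the bound at $s$ follows.
\end{proof}

Choose $T\in\mathfrak{sl}_2(F)$ with $[T,X]=X$, and fix $s_1<s_2<s_3<s_0$. We use multi-index notation in the $d$ variables $X_\iota$ and the $d$ variables $T_\iota$. Let $J=\{0,\dots,n\}^d$, and let $\mathcal P_n$ be the space of expressions
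\[
P=\sum_{\alpha\in J}X^\alpha q_\alpha(T),
\]
where the polynomials $q_\alpha$ have degree at most $n$ in each variable. It has dimension $(n+1)^{2d}$. Let $\ell_\beta$, for $\beta\in J$, be the Lagrange interpolation polynomials of the grid $J$. Their coefficients have valuation at least $-dn$. Call an operator \emph{moderate} if its valuation on each of $M_{s_1},M_{s_2},M_{s_3}$ is at least $-O(n)$. Here and below, the implied constants are independent of $n$ and $P$.

Let $P\in\mathcal P_n$ be nonzero. Scale it so that all the values of the $q_\alpha$ on $J$ are integral, and $q_\alpha(\beta)=1$ for one pair $(\alpha,\beta)$, which we fix. Then $P$ is moderate, by interpolation. For $\gamma\in J$ we have
\begin{gather*}
\ell_\alpha(\ad T)(P)=X^\alpha q_\alpha(T),\\
X^{(2n,\dots,2n)-\alpha-\gamma}\cdot X^\alpha q_\alpha(T)\cdot X^\gamma=\mathbf X^{2n}q_\alpha(T+\gamma),\\
\sum_{\gamma\in J}q_\alpha(T+\gamma)\,\ell_\gamma(\beta-T)=q_\alpha(\beta)=1.
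\end{gather*}
Together these express $\mathbf X^{2n}$ as a sum of terms $APB$ with $A$ and $B$ moderate.

Write $Pu_j=\sum_iP_{ij}u_i$. The valuation of $P$ as an operator $M_{s_1}\to M_{s_3}$ is
\[
\mu=\inf_{i,j}\bigl(v(P_{ij})+s_3w_i-s_1w_j\bigr).
\]
The expression for $\mathbf X^{2n}$ gives $v_{s_3}(\mathbf X^{2n}u)\geq\mu-O(n)$, so $\mu\leq O(n)$ by Lemma~\ref{nonnilpotent}. On the other hand $P$ is moderate on $M_{s_2}$, so
\[
v(P_{ij})+s_3w_i-s_1w_j\geq(s_3-s_2)w_i+(s_2-s_1)w_j-O(n).
\]
Hence $P$ has a nonzero entry $P_{ij}$ with $w_i,w_j\leq C'n$, for a constant $C'$ independent of $n$ and $P$. In other words, the linear map $P\mapsto(P_{ij})_{w_i,w_j\leq C'n}$ is injective on $\mathcal P_n$. By \eqref{count} we get $(n+1)^{2d}=O(n^{2\delta(M)})$, so $\delta(M)\geq d$. \qed

\end{document}
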